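\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{pf}{\par\noindent\textbf{Proof:}\ }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\title{\bf\Large An Elementary Proof of the Nonlinear Stability of Periodic
Travelling Waves for the Regularized Benjamin-Ono Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper has two aims. First, we give a short proof of the theorem of Angulo,
Scialom and Banquet that the positive periodic travelling waves of the regularized
Benjamin-Ono equation are orbitally stable in $H^{1/2}_{per}$. The proof rests on
one application of the Cauchy-Schwarz inequality and the factorization of a cubic
polynomial. It uses no linearized operator and no spectral theory. Second, we show
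that the same computation covers the waves of negative speed, and that for the
positive waves it bounds the distance to the orbit by a constant multiple of its
initial value.
\end{abstract}

\section{Introduction}
The subject of this paper is the regularized Benjamin-Ono (rBO) equation
\begin{equation}\label{rbo}
u_t+u_x+uu_x+\mathcal{H}u_{xt}=0,
\end{equation}
a model for long internal waves in a deep two-layer fluid. The unknown $u$ is real
and $2L$-periodic in $x$, and the Hilbert transform $\mathcal H$ multiplies the
$n$-th Fourier coefficient by $-i\,\mathrm{sgn}(n)$. The flow preserves
\begin{equation}\label{laws}
E(u)=\frac12\int_{-L}^{L}\Big(u\mathcal Hu_x-\frac13u^3\Big)dx,\quad
F(u)=\frac12\int_{-L}^{L}(u^2+u\mathcal Hu_x)\,dx,\quad
G(u)=\int_{-L}^{L}u\,dx.
\end{equation}

When $L>\pi$ and $c>1+\frac{\pi}{L-\pi}$, equation (\ref{rbo}) has the travelling
wave $\phi_c(x-ct)$, where
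\begin{equation}\label{wave}
\phi_c(x)=\frac{2c\pi}{L}\,\frac{\sinh\eta}{\cosh\eta-\cos(\pi x/L)},\qquad
\tanh\eta=\frac{c\pi}{(c-1)L}.
\end{equation}
Up to scaling, this is Benjamin's periodic wave \cite{Ben}. The main result of
Angulo, Scialom and Banquet \cite[Theorem 7.1]{ASB} says that each of these waves
is orbitally stable in $H^{1/2}_{per}$ under perturbations of period $2L$.

Their proof studies the operator $\mathcal L=c\mathcal H\partial_x+c-1-\phi_c$.
The total positivity theory of Angulo and Natali \cite{AN} shows that $\mathcal L$
has one negative eigenvalue and a one-dimensional kernel. The sign of
$\frac{d}{dc}F(\phi_c)$ and a lemma of Weinstein \cite{W} then give coercivity
under two orthogonality conditions. A choice of translation and a continuity
argument in time give stability on a level set of $F$, and varying $c$ removes
that restriction.

Later work has reorganized these steps. The criterion of Crist\'ofani, Natali and
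Pastor \cite{CNP} shortens the passage from the spectrum of $\mathcal L$ to
stability, and takes the two spectral properties as hypotheses. Hur and Johnson
\cite{HJ} and Amaral, Borluk, Muslu, Natali and Oruc \cite{ABMNO} treat
constrained minimizers for fractional dispersion. They study the kernel of
$\mathcal L$ by a nonlocal oscillation theorem and impose a nondegeneracy
condition on the family of waves. For the Benjamin-Ono equation itself there are
proofs based on complete integrability \cite{GKT,CGP}, a structure which is not
known for (\ref{rbo}). All the approaches to the stability of (\ref{wave}) that we
know of go through the spectrum of $\mathcal L$.

Here we prove the theorem, for all the above $L$ and $c$, directly from
(\ref{laws}). Apart from terms involving the mean, $\int u^3$ is a multiple of the
real scalar product of the two arrays
\[
\big(\widehat u(j)\widehat u(k)\big)_{j,k\ge1}\qquad\text{and}\qquad
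\big(\widehat u(j+k)\big)_{j,k\ge1}.
\]
The Fourier coefficients of $\phi_c$ form a geometric progression, so at
$u=\phi_c$ the arrays are proportional. One algebraic identity, (\ref{key}) below,
shows that they are nearly proportional whenever $E$, $F$ and $G$ are near their
values at $\phi_c$. Their first rows then determine the coefficients of $u$ one
after another, up to a translation and a small error.

The use of Cauchy-Schwarz on the Fourier side to single out geometric progressions
is borrowed from work on Szeg\H{o} equations by G\'erard and Grellier \cite{GG},
Pocovnicu \cite{P} and Thirouin \cite{T}. The closest is \cite[Section 4]{T},
where the same trilinear sum, with indices starting at $0$, is estimated in this
way to prove stability for the quadratic Szeg\H{o} equation. Fixing both $F$ and
$G$ is the variational setting of \cite{HJ}, and arguing with sequences goes back
to Cazenave and Lions \cite{CL}. For the Szeg\H{o} equations each quantity in the
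inequality is conserved. For (\ref{rbo}) the conservation laws fix only certain
combinations of them, and our contribution is the identity (\ref{key}), which shows
that this is enough. The method depends on the symbol $|n|$ and on the quadratic
nonlinearity. It does not address the separate results of \cite{ASB} on
ill-posedness and on the BBM equation.

The plan is the following. Section 2 fixes the notation. Sections 3 and 4 prove,
for completeness, the known facts that we need about the flow and the waves.
Section 5 contains the identity and Section 6 the stability theorem. Section 7
gives two extensions, which the main proof does not use.

\section{Notation and preliminaries}
Put $\kappa=\pi/L$, and expand a real $2L$-periodic function as
\[
f(x)=\sum_{n\in\mathbb Z}\widehat f(n)e^{in\kappa x},\qquad
\widehat f(-n)=\overline{\widehat f(n)}.
\]
The symbol of $\mathcal H\partial_x$ is then $\kappa|n|$. The real Sobolev space
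$H^s_{per}$ has the norm given by $\|f\|_s^2=2L\sum(1+n^2)^s|\widehat f(n)|^2$. On
$H^{1/2}_{per}$ we use the equivalent Hilbert norm
\[
\|f\|^2=\sum_{n\in\mathbb Z}(1+\kappa|n|)|\widehat f(n)|^2=\frac{F(f)}{L},
\]
and we write
\[
d(f)=\inf_{y\in\mathbb R}\|f-\phi_c(\cdot+y)\|
\]
for the distance to the orbit of $\phi_c$. The functionals $E,F,G$ are translation
invariant, and they are continuous on $H^{1/2}_{per}$ because this space embeds in
$L^4_{per}$. For an array $Z=(Z_{jk})_{j,k\ge1}$ we set $|Z|^2=\sum|Z_{jk}|^2$.

\section{Well-posedness}
Global existence is known (see \cite{ASB}). The proof below is the standard
argument of Brezis and Gallouet \cite{BG}.

\begin{prop}\label{gwp}
Let $s>1/2$ and $u_0\in H^s_{per}$. Then (\ref{rbo}) has a unique solution
$u\in C(\mathbb R;H^s_{per})$ with $u(0)=u_0$, and $E,F,G$ are constant along it.
\end{prop}
\begin{pf}
The equation is equivalent to $u_t=Kw$, where $w=u+\frac12u^2$ and $K$ has symbol
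$-i\kappa n/(1+\kappa|n|)$. The operator $K$ is bounded on $H^s_{per}$ and
skew-symmetric on $L^2_{per}$. Young's inequality for convolutions gives
\begin{equation}\label{prod}
\|fg\|_s\le C\big(\|\widehat f\|_{\ell^1}\|g\|_s+\|\widehat g\|_{\ell^1}\|f\|_s\big)
\le C'\|f\|_s\|g\|_s .
\end{equation}
By Picard's theorem there is a unique maximal solution. It is $C^1$ in time, and it
continues as long as $\|u\|_s$ stays bounded.

Along this solution, $\frac{d}{dt}G=\int Kw=0$ and
$\frac{d}{dt}(F-E)=\int wKw=0$. Also $\frac{d}{dt}F=-\langle w_x,u\rangle$, in the
duality between $H^{-1/2}_{per}$ and $H^{1/2}_{per}$. The last expression is
continuous in $u\in H^s_{per}$ and vanishes for smooth $u$, so it is zero.

Splitting the sum at $|n|=M\ge2$ and using Cauchy-Schwarz, we get
\[
\|\widehat u\|_{\ell^1}\le C(\log M)^{1/2}\|u\|+CM^{1/2-s}\|u\|_s .
\]
Let $h=2+\|u\|_s^2$ and $M=h^{\max\{1,1/(2s-1)\}}$. Since $\|u\|$ is constant,
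$\|\widehat u\|_{\ell^1}\le C(\log h)^{1/2}$, and (\ref{prod}) gives
$|h'|\le Ch(\log h)^{1/2}$. Thus $(\log h)^{1/2}$ grows at most linearly in $|t|$,
and the solution is global.
\end{pf}

\section{Periodic travelling waves}
Through Section 6 we fix $L>\pi$ and $c>1+\frac{\pi}{L-\pi}$, so that (\ref{wave})
defines a number $\eta>0$. Set
\[
q=e^{-\eta},\qquad b=2c\kappa,\qquad r=\frac{bq^2}{1-q^2},\qquad
\sigma=1+b+r,\qquad \mu=\frac{\kappa}{1+\kappa}.
\]
These numbers are all positive. Since $\coth\eta=(c-1)/(c\kappa)$, we have
$r=\frac b2(\coth\eta-1)=c-1-c\kappa$. Therefore
\begin{equation}\label{const}
\sigma=c(1+\kappa),\qquad b=2\mu\sigma,\qquad q^2=\frac{r}{r+b}.
\end{equation}
The profile (\ref{wave}) is $b$ times the Poisson kernel, that is,
\begin{equation}\label{coef}
\widehat{\phi_c}(n)=bq^{|n|},\qquad n\in\mathbb Z.
\end{equation}
From $\sum_{k\in\mathbb Z}q^{|k|+|n-k|}=(|n|+\coth\eta)q^{|n|}$ we obtain
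$\frac12\phi_c^2=c\mathcal H\phi_c'+(c-1)\phi_c$, which confirms that
$\phi_c(x-ct)$ solves (\ref{rbo}).

\section{Analysis of the conservation laws}
To $f\in H^{1/2}_{per}$ we attach its mean $m=\widehat f(0)$ and the arrays
\[
X=\big(\widehat f(j)\widehat f(k)\big)_{j,k\ge1},\qquad
Y=\big(\widehat f(j+k)\big)_{j,k\ge1}.
\]
There are $n-1$ pairs $j,k\ge1$ with $j+k=n$, so their norms and their real scalar
product are
\begin{gather*}
N=|X|=\sum_{n\ge1}|\widehat f(n)|^2,\qquad
R=|Y|=\Big(\sum_{n\ge1}(n-1)|\widehat f(n)|^2\Big)^{1/2},\\
T=\mathrm{Re}\sum_{j,k\ge1}\widehat f(j)\widehat f(k)\overline{\widehat f(j+k)}.
\end{gather*}
The numbers $m,N,R,T$ do not change when $f$ is translated. Let $D=NR-T$. By the
Cauchy-Schwarz inequality and by expanding the square,
\begin{equation}\label{cs}
D\ge0,\qquad |X-bY|^2=(N-bR)^2+2bD.
\end{equation}

Write $f=m+g+\overline g$ with $g=\sum_{n\ge1}\widehat f(n)e^{in\kappa x}$. The
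functions $g,g^2,g^3$ have mean zero. By Parseval's identity, $|g|^2$ has mean $N$
and $\mathrm{Re}(g^2\overline g)$ has mean $T$. Hence $f^2$ has mean $m^2+2N$, and
$f^3$ has mean $m^3+6mN+6T$. In terms of
\[
A=N+\mu R^2\qquad\text{and}\qquad V=(1+m)N+T,
\]
the functionals (\ref{laws}) become
\begin{equation}\label{dict}
\frac{G}{2L}=m,\qquad \frac{F}{2L}=\frac{m^2}{2}+(1+\kappa)A,\qquad
\frac{F-E}{2L}=\frac{m^2}{2}+\frac{m^3}{6}+V.
\end{equation}

For $f=\phi_c$, formula (\ref{coef}) gives $m=b$, $N=br$ and $X=bY$, and so $R=r$
and $D=0$. The values of $A$ and $V$ at the wave are thus
\[
A_c=br+\mu r^2,\qquad V_c=br\sigma .
\]

\begin{lemm}\label{identity}
For every $f\in H^{1/2}_{per}$,
\begin{equation}\label{key}
D+\mu(R-r)^2(R+r+\sigma)=(V_c-V)+(1+b+R)(A-A_c)+N(m-b).
\end{equation}
\end{lemm}
\begin{pf}
We have $V+D=N(1+m+R)$ and $N=A-\mu R^2$. Hence
\[
V+D=N(m-b)+(1+b+R)(A-A_c)+(1+b+R)(A_c-\mu R^2).
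\]
Put $z=R-r$. Since $b=2\mu\sigma$, the last term equals
\[
\mu(\sigma+z)\big[2r(\sigma-z)-z^2\big]
=2\mu r\sigma^2-\mu z^2(2r+\sigma+z)
=V_c-\mu(R-r)^2(R+r+\sigma),
\]
and (\ref{key}) follows.
\end{pf}

\section{Stability of the travelling waves}
We first show that the values of $E$, $F$ and $G$ control the distance to the
orbit.

\begin{lemm}\label{seq}
Let $(f_\nu)$ be a sequence in $H^{1/2}_{per}$ such that
$(E,F,G)(f_\nu)\to(E,F,G)(\phi_c)$. Then $d(f_\nu)\to0$.
\end{lemm}
\begin{pf}
We evaluate the quantities of Section 5 at $f_\nu$ and omit the index. By
(\ref{dict}), $m\to b$, $A\to A_c$ and $V\to V_c$. In particular $N$ and $R$ are
bounded, so the right side of (\ref{key}) tends to zero. Both terms on the left are
nonnegative, and $R+r+\sigma\ge\sigma>0$. Hence $D\to0$ and $R\to r$. It follows
that $N=A-\mu R^2\to br$, and then $|X-bY|\to0$ by (\ref{cs}).

Translate each $f_\nu$ so that $a=\widehat{f_\nu}(1)$ is real and nonnegative.
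Keeping only the row $j=1$ of $X-bY$, we get
\begin{equation}\label{row}
\sum_{k\ge1}\big|a\widehat{f_\nu}(k)-b\widehat{f_\nu}(k+1)\big|^2
\le|X-bY|^2\longrightarrow0 .
\end{equation}
The two sequences compared here have squared $\ell^2$ norms $a^2N$ and
$b^2(N-a^2)$. These are bounded, so their difference tends to zero. By
(\ref{const}),
\begin{equation}\label{first}
a^2=\frac{b^2N}{N+b^2}+o(1)\longrightarrow\frac{b^2r}{r+b}=b^2q^2 .
\end{equation}
Thus $\widehat{f_\nu}(1)\to bq$. Induction on $k$ in (\ref{row}) now gives
$\widehat{f_\nu}(k)\to bq^k$ for every $k\ge1$.

Since $m\to b$ and $f_\nu$ is real, every Fourier coefficient of $f_\nu$ converges
to that of $\phi_c$. Moreover $\|f_\nu\|^2=F(f_\nu)/L\to\|\phi_c\|^2$. So $f_\nu$
converges weakly to $\phi_c$ and the norms converge, which gives
$\|f_\nu-\phi_c\|\to0$.
\end{pf}

The main theorem follows at once. Its case $s=3/2$ is \cite[Theorem 7.1]{ASB}.

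\begin{theo}\label{main}
Let $L>\pi$ and $c>1+\frac{\pi}{L-\pi}$. For every $\epsilon>0$ there is
$\delta>0$ with the following property. If $u_0\in H^s_{per}$ for some $s>1/2$ and
$d(u_0)<\delta$, then the solution of (\ref{rbo}) with datum $u_0$ satisfies
$d(u(t))<\epsilon$ for all $t\in\mathbb R$.
\end{theo}
\begin{pf}
Otherwise there are $\epsilon>0$, solutions $u_\nu$ and times $t_\nu$ such that
$d(u_\nu(0))\to0$ and $d(u_\nu(t_\nu))\ge\epsilon$. Since $E,F,G$ are conserved,
continuous and translation invariant,
\[
(E,F,G)(u_\nu(t_\nu))=(E,F,G)(u_\nu(0))\longrightarrow(E,F,G)(\phi_c).
\]
Lemma \ref{seq} gives $d(u_\nu(t_\nu))\to0$, a contradiction.
\end{pf}

\begin{remark}\rm
If $F(f)=F(\phi_c)$ and $G(f)=G(\phi_c)$, then (\ref{dict}) and (\ref{key}) give
\[
E(f)-E(\phi_c)=2L\big[D+\mu(R-r)^2(R+r+\sigma)\big]\ge0 .
\]
So $\phi_c$ is a global minimizer of $E$ under these two constraints. Lemma
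\ref{seq}, applied to a constant sequence, shows that its translates are the only
minimizers.
\end{remark}

\section{Extensions of the method}
\subsection{Waves of negative speed}
Formula (\ref{wave}) also defines a travelling wave when $c<0$ and
$\frac{c\pi}{(c-1)L}<1$. These waves are negative. They appear in
\cite[Remark 5.1]{ASB}, where they are set aside because the theory of \cite{AN}
needs a positive profile.

\begin{theo}
Let $L>0$, $c<0$ and $\frac{c\pi}{(c-1)L}<1$. Then the conclusion of Theorem
\ref{main} holds for $\phi_c$.
\end{theo}
\begin{pf}
The formulas of Section 4 still hold, with $b$, $r$ and $\sigma$ now negative. In
Section 5 define $R=-|Y|$, and keep $D=NR-T$. Cauchy-Schwarz now gives $D\le0$. The
equality in (\ref{cs}), the values $N=br$, $R=r$, $D=0$ at $\phi_c$, and the
identities (\ref{dict}) and (\ref{key}) are unchanged. Since
$R+r+\sigma\le\sigma<0$, both terms on the left of (\ref{key}) are nonpositive. In
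the proof of Lemma \ref{seq} we therefore still get $D\to0$ and $R\to r$. We choose
the translation so that $a\le0$, and then (\ref{first}) gives $a\to bq$. The rest
of Section 6 applies word for word.
\end{pf}

\subsection{A linear estimate}
Following the errors through Lemma \ref{seq} shows that $\delta$ can be taken
proportional to $\epsilon$ when $\epsilon$ is small.

\begin{theo}
Let $L>\pi$ and $c>1+\frac{\pi}{L-\pi}$. There is $C=C(c,L)$ such that every
solution given by Proposition \ref{gwp} with $d(u_0)\le1$ satisfies
$d(u(t))\le C\,d(u_0)$ for all $t\in\mathbb R$.
\end{theo}
\begin{pf}
Let $\delta=d(u_0)$, and translate so that $\|u_0-\phi_c\|=\delta$. All constants
below depend only on $c$ and $L$. We have $\|u(t)\|\le\|\phi_c\|+1$, and
$m,A,R,X,Y$ are Lipschitz on bounded subsets of $H^{1/2}_{per}$. Hence the
conserved numbers $m-b$ and $A-A_c$ are $O(\delta)$. At $t=0$, so are $R-r$ and
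$|X-bY|$.

Let $\Lambda(t)$ be the left side of (\ref{key}) at $u(t)$. By (\ref{cs}),
$\Lambda(0)=O(\delta^2)$. Subtracting (\ref{key}) at times $t$ and $0$, and using
$N=A-\mu R^2$, we find
\[
\Lambda(t)\le\Lambda(0)+C\delta|R(t)-R(0)|\le C\delta^2+C\delta|R(t)-r| .
\]
Since $\Lambda\ge D+\mu\sigma(R-r)^2$, it follows that $R-r=O(\delta)$ and
$D=O(\delta^2)$ at all times. Then $N-br=O(\delta)$, and $|X-bY|=O(\delta)$ by
(\ref{cs}).

Fix $t$, let $f$ be a translate of $u(t)$ with $a=\widehat f(1)\ge0$, and put
$v=f-\phi_c$. The error in (\ref{first}) is now $O(\delta)$, so
$\widehat v(1)=a-bq=O(\delta)$. By the inequality in (\ref{row}), the sequence
\[
b\big(\widehat v(k+1)-q\widehat v(k)\big)
=\big(b\widehat f(k+1)-a\widehat f(k)\big)+(a-bq)\widehat f(k),\qquad k\ge1,
\]
is $O(\delta)$ in $\ell^2$. Thus $N(v)^{1/2}\le qN(v)^{1/2}+C\delta$, and
$N(v)=O(\delta^2)$ because $q<1$. Next, $bY(\phi_c)=X(\phi_c)$ gives
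\[
bR(v)\le|bY(f)-X(f)|+|X(f)-X(\phi_c)|\le C\delta+CN(v)^{1/2}=O(\delta).
\]
Therefore $\|v\|^2=(m-b)^2+2(1+\kappa)\big(N(v)+\mu R(v)^2\big)=O(\delta^2)$.
\end{pf}

\end{document}
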